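\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Exceptional slopes of a kicked Burgers flow in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For several one dimensional models in the KPZ class, the one-force-one-solution principle is known to fail on a dense random set of slopes. We prove that it also fails in every spatial dimension $d\geq2$, for a Galilean invariant discrete version of the inviscid Burgers equation with general continuous weights. The exceptional set is much larger than on the line: for each $2\leq k\leq d$, the slopes that carry $k$ independent global solutions have Hausdorff dimension at least $d+1-k$ in every open set. We also show that there is no Busemann process that is continuous in the slope. The proofs use neither exact formulas nor an ordering of paths.
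\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}

Fix $d\geq2$, and let $\{V_n\}_{n\in\Z}$ be independent Poisson point processes of intensity one in $\R^d$. We call the points of $V_n$ the \emph{sites} of layer $n$. The index $n$ counts time backwards. We study the equation
\begin{equation}\label{e.hj}
h(x)=F(x)+\max_{y\in V_{n+1}}\Big[h(y)-\frac12|x-y|^2+\xi(x,y)\Big],\qquad n\in\Z,\ x\in V_n.
\end{equation}
Given the sites, all the weights $F(x)$ and $\xi(x,y)$ are independent, with densities $p_F$ and $p_\xi$ respectively. We assume that both laws have finite moments of all orders, and that for some $\mu\geq1$,
\begin{equation}\label{e.ass}
\log p_F\text{ and }\log p_\xi\text{ are $\mu$-Lipschitz functions on }\R.
\end{equation}
Laplace and logistic laws of any variance are examples, so $\xi$ may be arbitrarily weak.

Equation \eqref{e.hj} is a Lax--Oleinik formula for $\partial_th=\frac12|\nabla h|^2+\text{forcing}$, the potential form of the inviscid Burgers equation for $u=\nabla h$. At integer times the paths must pass through the sites, where they receive the kicks $F$. Between two kicks they move along a segment and collect the potential $\xi$. Translating each $V_n$ by $n\theta$ does not change the law of the environment, so the model has the Galilean symmetry of the Burgers equation.

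A \emph{characteristic} of a solution $h$ is a sequence $\gamma_n\in V_n$, $n\geq m$, such that $\gamma_{n+1}$ attains the maximum in \eqref{e.hj} for $x=\gamma_n$. A real-valued solution of \eqref{e.hj} on all layers is a \emph{global solution with slope $\theta\in\R^d$} if
\begin{itemize}
\item on each layer, $h(x)=\theta\cdot x+o(|x|)$ as $|x|\to\infty$;
\item every site is the starting point of a characteristic with $\gamma_n/n\to\theta$.
\end{itemize}
The slope is the conserved mean velocity. According to the one-force-one-solution principle, it should determine the global solution up to an additive constant.

The maximum of finitely many solutions is again a solution, so some care is needed in counting them. We call $h_1,\dots,h_k$ \emph{independent} if no $h_i$ can be written as $\max_{j\neq i}(h_j+c_j)$ with constants $c_j\in[-\infty,\infty)$. For $k=2$ this means that $h_1-h_2$ is not constant. Define the random set
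\[
\Theta_k=\{\theta\in\R^d:\text{ there are $k$ independent global solutions with slope }\theta\}.
\]

\begin{theorem}\label{t.main}
Almost surely, for every $2\leq k\leq d$ and every nonempty open set $O\subset\R^d$,
\[
\dim_{\mathrm H}(\Theta_k\cap O)\geq d+1-k.
\]
In particular, uniqueness of the global solution fails on a dense set of slopes of Hausdorff dimension at least $d-1$, and a dense set of slopes carries at least $d$ independent global solutions.
\end{theorem}

Our second result concerns the dependence on $\theta$. The action of a path $\gamma=(\gamma_m,\dots,\gamma_n)$ with $\gamma_i\in V_i$ is
\[
S(\gamma)=\sum_{i=m}^{n-1}\Big[F(\gamma_i)+\xi(\gamma_i,\gamma_{i+1})-\frac12|\gamma_{i+1}-\gamma_i|^2\Big].
\]
Let $L(x,y)$ be the largest action of a path from $x$ to $y$, and call the maximizers \emph{geodesics}. For $z\in\R^d$, write $[z]_n$ for the site of $V_n$ nearest to $z$. The increments of the jointly stationary solutions, also known as the Busemann process, should be the limits as $T\to\infty$ of
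\[
B_\theta(x,x';T)=L([x]_0,[T\theta]_T)-L([x']_0,[T\theta]_T).
\]
Such a limit cannot be continuous in the slope:

\begin{theorem}\label{t.disc}
There exist $x,x'\in\R^d$ for which no process $\{B_\theta\}_{\theta\in\R^d}$ with continuous paths satisfies $B_\theta(x,x';T)\to B_\theta$ in probability for each $\theta$.
\end{theorem}

\subsection{Context}

For a fixed slope, the one-force-one-solution principle was proved on the torus in \cite{Sin91,EKMS00,IK03} and on the line in \cite{BCK14,Bak16,BL19}. What happens for all slopes at once depends on the domain. On the circle, Dunlap and Gu \cite{DG23} showed that the global solution of the viscous equation is an integral in $\theta$ of stationary Fokker--Planck densities, hence continuous in $\theta$; see also \cite{Dun24,CGS24}. They contrasted this with the line, where the Busemann process has a countable dense set of jumps, and asked what the difference means for geodesics and for the one-force-one-solution principle. Their comparison is the starting point of this paper.

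On the line, the jumps were first found by computing joint laws in solvable models \cite{FS20,JRS23,SS23,BSS24,BFS25,GRSS25}. As noted in \cite{Dun24}, such computations leave the mechanism behind the jumps unexplained. The jump condition of \cite{JRS23} was recently established for planar last-passage percolation with uniform weights \cite{LJ26}. It is also known in several planar models that a direction never carries more than two families of geodesics \cite{Cou11,Bus24,JRS26b}. All of these results are for $d=1$, where paths and solutions are ordered. We are not aware of an earlier proof that exceptional slopes exist in a Euclidean model with continuous weights and $d\geq2$. Theorem~\ref{t.main} shows that two features of the one dimensional picture do not persist: the exceptional set is uncountable, and for $d\geq3$ the multiplicity is not bounded by two.

The closest work in higher dimensions is that of Basu and Mj \cite{BM24}. For first-passage percolation on hyperbolic groups, they used the topological dimension of the boundary to find directions with many disjoint geodesics. Our use of Sperner's lemma is a Euclidean version of that idea. However, disjoint geodesics need not define different solutions. If a path can switch from one to the other at arbitrarily small cost, then the two may have the same Busemann function. Small positive costs cannot occur when the action is integer-valued, but for continuous weights they are the whole difficulty. Topology gives no control on them. It also selects an atypical slope, to which almost sure statements for a fixed slope do not apply.

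We handle these near ties in three steps. Let $k$ sources compete for the sites.
\begin{enumerate}
\item Along the geodesic to a given site, the number of places where a rival source nearly ties has an exponential tail. Thus it is $O(\log n)$ up to layer $n$, for all relevant geodesics at once.
\item A near tie can be removed by moving weight from a site to the segment that enters it. This changes neither the geodesics from the sources nor the slope selected by Sperner's lemma. Enforcing a margin $\delta$ up to layer $n$ then costs only a factor $n^{-C\delta}$ in probability.
\item Sperner's lemma uses $k-1$ of the $d$ directions in the space of slopes. Along the other $d+1-k$ directions, the selected geodesics branch at a polynomial rate, which beats this cost when $\delta$ is small.
\end{enumerate}
The last step is a truncated second moment argument in the spirit of percolation on trees \cite{Lyo92}. The branching comes from Newman's straightness argument \cite{New95}.

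\begin{remark}
Here is what we do not prove. The weights $\xi$ are needed in the second step, so the case $\xi=0$ is not covered. Neither is positive viscosity, where a fixed margin does not prevent a polymer from eventually switching. We obtain no upper bound on the size of $\Theta_k$. A fixed slope is conjectured to be almost surely not exceptional (see \cite{BK18}, and \cite{JRS26a} for the status of the related coalescence problem), but we neither prove nor use this.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{s.global} builds global solutions from long geodesics. Section~\ref{s.gap} contains the main estimate, which keeps $k$ geodesics with nearly equal slopes separated by a fixed margin in the action. Theorems~\ref{t.main} and~\ref{t.disc} are deduced from it in Section~\ref{s.proof}. The straightness of geodesics is proved in the appendix.

\subsection*{Notations and conventions.}
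\begin{enumerate}
\item Sites in different layers are regarded as distinct. Ties in the definition of $[z]_n$ are broken lexicographically.
\item $\V$ is the $\sigma$-algebra generated by all the sites.
\item $e_1,\dots,e_d$ is the standard basis of $\R^d$.
\item The constants $c,C>0$ are deterministic and may differ between occurrences. They never depend on $T$, $J$, $w$ or $N$.
\end{enumerate}

\section{From geodesics to global solutions}\label{s.global}

The only large scale information that we need is the following lemma, which is proved in Appendix~\ref{s.app}.

\begin{lemma}\label{l.straight}
Almost surely, geodesics exist between any two sites in different layers. There are an absolute constant $C_0$ and an almost surely finite $N_*$ such that the following holds for every integer $R\geq N_*$. First,
\begin{equation}\label{e.hole}
|[z]_n-z|\leq R^{1/2}\qquad\text{whenever }|n|,|z|\leq R.
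\end{equation}
Second, let $x,x'\in V_m$ with $|m|,|x|,|x'|\leq R$, and let $y\in V_T$ with $T\geq R^2$ and $|y|\leq2T$. Then every geodesic $\gamma$ from $x$ to $y$ satisfies
\begin{equation}\label{e.straight}
\Big|\gamma_n-\frac nTy\Big|\leq C_0(|n|^{4/5}+R),\qquad m\leq n\leq T,
\end{equation}
and
\begin{equation}\label{e.incr}
\Big|L(x,y)-L(x',y)-\frac yT\cdot(x-x')\Big|\leq C_0R^{3/4}.
\end{equation}
\end{lemma}

\begin{lemma}\label{l.limit}
Almost surely the following holds. Suppose that $y_T\in V_T$ and $y_T/T\to\theta$ along a sequence $T\to\infty$, with $|\theta|\leq1$. Then, along a subsequence,
\[
h_T(x):=L(x,y_T)-L([0]_0,y_T)
\]
converges at every site to a global solution with slope $\theta$.
\end{lemma}

\begin{proof}
Fix $x\in V_m$. By \eqref{e.straight}, the geodesics from $x$ and from $[0]_0$ to $y_T$ cross layer $|m|+1$ at sites $z$ and $z'$ that belong to a finite set independent of $T$. Since
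\[
L(x,z')-L([0]_0,z')\leq h_T(x)\leq L(x,z)-L([0]_0,z),
\]
the sequence $h_T(x)$ is bounded. A diagonal argument gives a subsequential limit $h$.

For all $y\in V_{m+1}$ we have $h_T(x)\geq L(x,y)+h_T(y)$, with equality along geodesics to $y_T$. The inequality passes to $h$. By \eqref{e.straight}, the geodesics from $x$ to $y_T$ have a subsequential limit $\gamma$ with $\gamma_n/n\to\theta$, and equality holds for $h$ along $\gamma$. Hence $h$ solves \eqref{e.hj} and $\gamma$ is a characteristic. Finally, \eqref{e.incr} with $x'=[0]_m$ and $R=\lceil|x|\rceil$ gives $h(x)=\theta\cdot x+O(|x|^{3/4})$ as $|x|\to\infty$ in $V_m$.
\end{proof}

To tell the limits apart, we use a simple criterion.

\begin{lemma}\label{l.indep}
Suppose that there are sites $a_1,\dots,a_k$ with $h_i(a_i)>h_i(a_j)$ for all $i\neq j$. Then $h_1,\dots,h_k$ are independent.
\end{lemma}

\begin{proof}
If $h_i=\max_{j\neq i}(h_j+c_j)$, choose $j\neq i$ with $h_i(a_i)=h_j(a_i)+c_j$. Then $h_i(a_j)\geq h_j(a_j)+c_j>h_j(a_i)+c_j=h_i(a_i)$, a contradiction.
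\end{proof}

\section{A gap estimate for competing geodesics}\label{s.gap}

Fix $2\leq k\leq d$, $\rho\in(0,\frac12]$ and $\kappa\in(0,1)$. Let
\[
E=\{w\in\R^d:w_1=\dots=w_k\},\qquad W=\{w\in E:|w|\leq\rho\}.
\]
The subspace $E$ has dimension $d+1-k$. Let $\Sigma=\{\lambda\in[0,1]^k:\sum_i\lambda_i=1\}$ and $\Sigma_J=\Sigma\cap J^{-1}\Z^k$. We parametrize slopes by
\[
\theta(\lambda,w)=w+\rho\sum_{i=1}^k\Big(\lambda_i-\frac1k\Big)e_i,\qquad \lambda\in\Sigma,\ w\in W.
\]
Then $|\theta(\lambda,w)|\leq2\rho\leq1$, and the orthogonal projection of $\theta(\lambda,w)$ onto $E$ is $w$. This section is devoted to the following result.

\begin{theorem}\label{t.gap}
There exist constants $R,\delta,C>0$ with the following property. Set $a_i=[Re_i]_0$ for $1\leq i\leq k$. For all integers $T\geq4R^2$ and $1\leq J\leq T$, there is a jointly measurable nonnegative random field $\{f(w)\}_{w\in W}$ such that:
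\begin{enumerate}
\item[(i)] $\EE f(w)\geq\frac12$ and $f(w)\leq CJ^\kappa$.
\item[(ii)] $\EE[f(w)f(w')]\leq C|w-w'|^{-5\kappa}$.
\item[(iii)] Almost surely, for every $w$ with $f(w)>0$, there are $\lambda^1,\dots,\lambda^k\in\Sigma_J$, pairwise within distance $k/J$, such that the sites $y_i=[T\theta(\lambda^i,w)]_T$ satisfy
\begin{equation}\label{e.gap}
L(a_i,y_i)\geq L(a_j,y_i)+\delta\qquad\text{for all }i\neq j.
\end{equation}
\end{enumerate}
\end{theorem}

The essential point is that $\delta$ does not depend on $T$ or $J$. We call $a_1,\dots,a_k$ the \emph{sources}. We work on the $\V$-measurable event that they are distinct, and set $f=0$ on its complement. In Sections~\ref{s.forest} and~\ref{s.ties}, all probabilities are conditional on $\V$.

\subsection{Conditioning on the geodesic forest}\label{s.forest}

Let $U_0=\{a_1,\dots,a_k\}$ and $U_n=V_n$ for $n\geq1$. Put $G(a_i)=F(a_i)$, and $G(v)=F(v)+\max_iL(a_i,v)$ for $v\in V_n$, $n\geq1$. The \emph{offer} of $u\in U_{n-1}$ to $v\in V_n$ is
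\[
Q(u,v)=G(u)+\xi(u,v)-\frac12|u-v|^2,
\]
so that $G(v)=F(v)+\max_uQ(u,v)$. Given $G$ on $U_{n-1}$, the offers are independent and have densities. So the best offer to $v$ comes from a unique \emph{parent} $\pi(v)$, and its \emph{lead} is almost surely positive:
\[
D(v):=Q(\pi(v),v)-Q_2(v)>0,\qquad\text{where }Q_2(v)=\sup_{u\neq\pi(v)}Q(u,v).
\]
Following parents from $v$, we obtain the best path $\Gamma(v)=(\Gamma_0(v),\dots,\Gamma_n(v))$ from the set of sources to $v$. Define the \emph{label} $\ell(v)$ by $\Gamma_0(v)=a_{\ell(v)}$. If $u$ lies on $\Gamma(v)$, then $\Gamma(u)$ is an initial part of $\Gamma(v)$. In particular, paths with different labels are disjoint.

We now reveal everything except the leads. Let $Z_0=(G(a_i))_{i\leq k}$ and
\[
Z_n=\big(\pi(v),\ G(v),\ (\xi(u,v))_{u\in U_{n-1}\setminus\{\pi(v)\}}\big)_{v\in V_n},\qquad n\geq1.
\]
Define the filtration
\[
\F_0=\V\vee\sigma(Z_0,Z_1,Z_2,\dots),\qquad \F_n=\F_0\vee\sigma(D(v):v\in V_1\cup\dots\cup V_n).
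\]
All the paths $\Gamma(v)$ and all the labels are $\F_0$-measurable. The two weights at $v$ that $Z_n$ does not list are
\begin{equation}\label{e.split}
\xi(\pi(v),v)=s_v+D(v),\qquad F(v)=t_v-D(v),
\end{equation}
where $s_v=Q_2(v)-G(\pi(v))+\frac12|\pi(v)-v|^2$ and $t_v=G(v)-Q_2(v)$ are functions of $(Z_{n-1},Z_n)$.

\begin{lemma}\label{l.lead}
Given $\F_0$, the leads $D(v)$ are independent. Each has a density on $(0,\infty)$ whose logarithm is $2\mu$-Lipschitz.
\end{lemma}

\begin{proof}
Condition on $Z_0,\dots,Z_{n-1}$ and on the leads in layers before $n$. The families $(F(v),\xi(\cdot,v))$, $v\in V_n$, remain independent with their original laws. Fix $u$ and $v$, and condition also on $(\xi(u',v))_{u'\neq u}$. The event $\pi(v)=u$ says that $\xi(u,v)$ exceeds a known threshold. On this event, $(\xi(u,v),F(v))\mapsto(D(v),G(v))$ is an affine map with Jacobian one. Hence, given $Z_n$ as well, the leads in layer $n$ are independent, and $D(v)$ has density proportional to
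\begin{equation}\label{e.density}
p_\xi(s_v+r)\,p_F(t_v-r),\qquad r>0.
\end{equation}
The conditional law of $Z_n$ depends on the earlier data only through $Z_{n-1}$. Therefore the whole system can be sampled by first running the Markov chain $(Z_n)$, and then drawing the leads independently from \eqref{e.density}. The Lipschitz bound follows from \eqref{e.ass}.
\end{proof}

For $v\in V_n$ with $n\geq1$, a \emph{rival path} at $v$ is a path from a source to $v$ that shares only the site $v$ with $\Gamma(v)$. Define the \emph{margin} at $v$ by
\[
\Delta(v)=S(\Gamma(v))-\sup\{S(\gamma):\gamma\text{ is a rival path at }v\}.
\]
Consider a path to $y$ from a source $a_j$ with $j\neq\ell(y)$, and let $v$ be the first site at which it meets $\Gamma(y)$. Compared with $\Gamma(y)$, this path loses at least $\Delta(v)$ before $v$, and it cannot gain after $v$. Thus
\begin{equation}\label{e.margin}
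L(a_{\ell(y)},y)-L(a_j,y)\geq\min_{1\leq n\leq T}\Delta(\Gamma_n(y)),\qquad y\in V_T,\ j\neq\ell(y).
\end{equation}

From now on, let $\eps=1/(10\mu)$. For $v\in V_n$, define
\[
q_v(r)=\PP[\Delta(v)<r\mid\F_{n-1}].
\]

\begin{lemma}\label{l.hazard}
The margins $\{\Delta(v)\}_{v\in V_n}$ are $\F_n$-measurable, and they are independent given $\F_{n-1}$. For $0<\delta\leq\eps$, we have
\[
q_v(\delta)\leq\frac{2\delta}{\eps}\,q_v(\eps).
\]
\end{lemma}

\begin{proof}
A rival path $\gamma$ at $v$ takes its last step from some $u\neq\pi(v)$. By \eqref{e.split}, its action is $\F_{n-1}$-measurable, and $S(\gamma)\leq Q(u,v)\leq Q_2(v)$. Since $S(\Gamma(v))=Q_2(v)+D(v)$, we can write
\[
\Delta(v)=D(v)+\alpha_v,
\]
where $\alpha_v\geq0$ is $\F_{n-1}$-measurable. The first claim now follows from Lemma~\ref{l.lead}. If $\alpha_v\geq\delta$, then $q_v(\delta)=0$. Otherwise, since the density of $D(v)$ varies by a factor at most $e^{2\mu\eps}\leq2$ on $(0,\eps)$,
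\[
\frac{q_v(\delta)}{q_v(\eps)}\leq2\,\frac{\delta-\alpha_v}{\eps-\alpha_v}\leq\frac{2\delta}{\eps}.\qedhere
\]
\end{proof}

\subsection{Counting near ties}\label{s.ties}

Call a site $u$ in a positive layer a \emph{near tie} if $\Delta(u)<\eps$. For $v\in V_n$ with $n\geq1$, let $K(v)$ be the number of near ties on $\Gamma(v)$, and let
\[
H(v)=\sum_{m=1}^nq_{\Gamma_m(v)}(\eps)
\]
be its compensator. Note that $H(v)$ is $\F_{n-1}$-measurable.

\begin{lemma}\label{l.ties}
For every $n\geq1$, $v\in V_n$ and $m\geq0$,
\[
\PP[K(v)\geq m\mid\V]\leq10^{-m},\qquad \EE[e^{H(v)/4}\mid\V]\leq2.
\]
\end{lemma}

\begin{proof}
By \eqref{e.ass} we have $\PP[F>t+\eps]\geq e^{-\mu\eps}\PP[F>t]$, so
\begin{equation}\label{e.overshoot}
\PP[t<F<t+\eps]\leq\tfrac1{10}\PP[F>t],\qquad t\in\R.
\end{equation}
Fix $m\geq0$ and $u\in U_0\cup\dots\cup U_{n-1}$. For $m\geq1$, let $A_u$ be the event that $u$ is a near tie and $K(u)=m$. For $m=0$, let $A_u$ be the sure event if $u$ is a source, and the empty event otherwise. In both cases $A_u$ does not depend on $F(u)$.

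Let $\tau_u$ be the supremum of the actions of paths from the sources to $v$ that avoid $u$, minus the supremum of $S(\gamma)-F(u)$ over those that visit $u$. Then $\tau_u$ does not depend on $F(u)$ either, and up to a null set,
\[
\{u\in\Gamma(v)\}=\{F(u)>\tau_u\}.
\]
Suppose that $A_u$ occurs, $u\in\Gamma(v)$ and $K(v)\geq m+1$. Then $\Gamma(v)$ has a near tie $u'$ after $u$. Take a rival path at $u'$ that loses less than $\eps$, and continue it along $\Gamma(v)$. The resulting path avoids $u$ and has action greater than $S(\Gamma(v))-\eps$. Hence $F(u)<\tau_u+\eps$. Integrating first over $F(u)$ and using \eqref{e.overshoot}, we obtain
\begin{align*}
\PP[K(v)\geq m+1]&\leq\sum_u\PP[A_u,\ \tau_u<F(u)<\tau_u+\eps]\\
&\leq\frac1{10}\sum_u\PP[A_u,\ u\in\Gamma(v)]\leq\frac1{10}\PP[K(v)\geq m].
\end{align*}
In the last step we used that the events $A_u\cap\{u\in\Gamma(v)\}$ are disjoint. This proves the first bound, which gives $\EE e^{K(v)}\leq2$.

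If $u$ is in layer $j$, then
\[
\EE\big[e^{-\one\{\Delta(u)<\eps\}}\mid\F_{j-1}\big]=1-(1-e^{-1})q_u(\eps)\leq e^{-q_u(\eps)/2}.
\]
Since $\Gamma(v)$ is $\F_0$-measurable, successive conditioning yields $\EE e^{H(v)/2-K(v)}\leq1$. By the Cauchy--Schwarz inequality,
\[
\EE e^{H(v)/4}\leq\big(\EE e^{H(v)/2-K(v)}\big)^{1/2}\big(\EE e^{K(v)}\big)^{1/2}\leq2.\qedhere
\]
\end{proof}

\subsection{Selection of the slopes}\label{s.select}

From here on we average over the sites as well. Let $\G\in\F_0$ be the event that the sources are distinct and that, for every $|\theta|\leq1$, the site $y=[T\theta]_T$ satisfies
\begin{align}
|\Gamma_n(y)-n\theta|&\leq C_1(n^{4/5}+R),\qquad0\leq n\leq T,\label{e.G1}\\
\theta_{\ell(y)}&>\max_{j\leq k}\theta_j-\rho/k.\label{e.G2}
\end{align}
Here $C_1=2C_0+1$.

\begin{lemma}\label{l.good}
If $R$ is a large enough integer, then $\PP[\G]\geq\frac34$ for all $T\geq4R^2$.
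\end{lemma}

\begin{proof}
It suffices to show that $\{N_*\leq R\}\subset\G$ for large $R$. On this event, \eqref{e.hole} gives $|a_i-Re_i|\leq R^{1/2}$ and $|y-T\theta|\leq T^{1/2}$. So the sources are distinct, and we can apply \eqref{e.straight} and \eqref{e.incr} with $2R$ in place of $R$. The former gives \eqref{e.G1}, because $nT^{-1/2}\leq n^{4/5}$. With $i=\ell(y)$, the latter gives
\[
0\leq L(a_i,y)-L(a_j,y)\leq R(\theta_i-\theta_j)+CR^{3/4}
\]
with an absolute constant $C$. This implies \eqref{e.G2} for large $R$.
\end{proof}

Fix such an $R$. The standard (Freudenthal) triangulation of $\Sigma$ has vertex set $\Sigma_J$ and cells of diameter at most $k/J$. Sperner's lemma states that if each vertex $\lambda$ receives a label $i\in\{1,\dots,k\}$ with $\lambda_i>0$, then some cell carries all $k$ labels.

For $w\in W$, give the vertex $\lambda$ the label $i=\ell([T\theta(\lambda,w)]_T)$. On $\G$, \eqref{e.G2} shows that $\lambda_i>\max_j\lambda_j-1/k\geq0$, so the lemma applies. Take the first fully labeled cell in a fixed enumeration, and let $\lambda^i(w)$ be its vertex with label $i$. Define
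\[
y_i(w)=[T\theta(\lambda^i(w),w)]_T,\qquad X^i_n(w)=\Gamma_n(y_i(w)).
\]
The $k$ paths $X^1(w),\dots,X^k(w)$ are disjoint. They are also $\F_0$-measurable, so selecting them reveals nothing more about the leads.

\subsection{Proof of Theorem~\ref{t.gap}}

Set
\[
\Lambda=4(d+3),\qquad\delta=\frac{\kappa\eps}{4k\Lambda},\qquad b_n=\min(n,J)+N_0,
\]
where the integer $N_0\geq R$ will be chosen below. For $v\in V_n$ with $n\geq1$, define
\[
\chi(v)=\frac{\one\{\Delta(v)\geq\delta\}}{1-q_v(\delta)}\,\one\{H(v)\leq\Lambda\log b_n\}.
\]
By Lemma~\ref{l.hazard}, $q_v(\delta)\leq\frac12$. The same lemma shows that the variables $\{\chi(v)\}_{v\in V_n}$ are independent given $\F_{n-1}$, with
\begin{equation}\label{e.chi}
\EE[\chi(v)\mid\F_{n-1}]=\one\{H(v)\leq\Lambda\log b_n\}.
\end{equation}
Our random field is $f(w)=M_T(w)$, where
\[
M_n(w)=\one_\G\prod_{m=1}^n\prod_{i=1}^k\chi(X^i_m(w)),\qquad0\leq n\leq T.
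\]
If $f(w)>0$, then all margins along the $k$ selected paths are at least $\delta$. So (iii) follows from \eqref{e.margin}.

\emph{Upper bound.} We have $(1-q)^{-1}\leq e^{2q}$ for $0\leq q\leq\frac12$. On the event $M_n(w)>0$, Lemma~\ref{l.hazard} therefore gives
\begin{equation}\label{e.Mbound}
M_n(w)\leq\exp\Big(\frac{4\delta}{\eps}\sum_{i=1}^kH(X^i_n(w))\Big)\leq b_n^{4k\Lambda\delta/\eps}=b_n^\kappa.
\end{equation}
In particular, $f(w)\leq(J+N_0)^\kappa\leq CJ^\kappa$.

\emph{First moment.} We drop $w$ from the notation. Let $I_n\in\F_{n-1}$ be the event that $\G$ occurs and $H(X_n^i)>\Lambda\log b_n$ for some $i$. The sites $X^1_n,\dots,X^k_n$ are distinct, so \eqref{e.chi} gives $\EE[M_n\mid\F_{n-1}]=M_{n-1}(1-\one_{I_n})$. Hence
\begin{equation}\label{e.loss}
\EE M_T=\PP[\G]-\sum_{n=1}^T\EE[M_{n-1}\one_{I_n}].
\end{equation}
Suppose first that $n<J$. By \eqref{e.G1}, on $\G$ the sites $X_n^i$ lie in the ball of radius $(C_1+1)b_n$ about the origin. The expected number of sites of $V_n$ in this ball is at most $C_db_n^d$, where $C_d$ depends only on $d$. By Lemma~\ref{l.ties}, Markov's inequality and a union bound,
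\[
\PP[I_n]\leq C_db_n^d\cdot2b_n^{-\Lambda/4}=2C_db_n^{-3}.
\]
Together with \eqref{e.Mbound}, this bounds the sum over $n<J$ in \eqref{e.loss} by
\[
2C_d\sum_{n\geq1}(n+N_0)^{-2}\leq\frac{2C_d}{N_0}.
\]

For $n\geq J$ we have $b_n=b_T$. The events $\{M_{n-1}>0\}\cap I_n$ are disjoint, because $M_n=0$ on $I_n$. Since $H$ is nondecreasing along each path, each of these events implies that $H([T\theta(\lambda,w)]_T)>\Lambda\log b_T$ for some $\lambda\in\Sigma_J$. These sites are $\V$-measurable, and there are at most $b_T^d$ of them. So the sum over $n\geq J$ is at most
\[
b_T^\kappa\cdot b_T^d\cdot2b_T^{-d-3}\leq\frac2{N_0}.
\]
Choose $N_0$ with $(2C_d+2)/N_0\leq\frac14$. Then \eqref{e.loss} and Lemma~\ref{l.good} give $\EE f(w)\geq\frac12$, which completes the proof of (i).

\emph{Second moment.} Let $w\neq w'$. Slopes $\theta(\lambda,w)$ and $\theta(\lambda',w')$ differ by at least $|w-w'|$. On $\G$, \eqref{e.G1} thus gives
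\[
|X^i_n(w)-X^j_n(w')|\geq n|w-w'|-2C_1(n^{4/5}+R).
\]
Since $|w-w'|\leq1$, there is a deterministic integer $n_0\leq C|w-w'|^{-5}$ such that the right side is positive for all $n>n_0$. For these $n$, the $2k$ selected sites in layer $n$ are distinct. Conditional independence and \eqref{e.chi} then imply
\[
\EE[M_n(w)M_n(w')\mid\F_{n-1}]\leq M_{n-1}(w)M_{n-1}(w').
\]
With $n_1=\min(n_0,T)$, we conclude from \eqref{e.Mbound} and $\EE M_{n_1}(w')\leq1$ that
\[
\EE[f(w)f(w')]\leq\EE[M_{n_1}(w)M_{n_1}(w')]\leq b_{n_1}^\kappa\leq C|w-w'|^{-5\kappa}.
\]
This proves (ii), and with it Theorem~\ref{t.gap}.\qed

\section{Proof of Theorems~\ref{t.main} and \ref{t.disc}}\label{s.proof}

In this section, $dw$ denotes the Lebesgue measure on $W$, normalized to have mass one.

\subsection{Dimension of the exceptional set}

For a finite measure $\nu$ on $W$, let $\mathcal I_\beta(\nu)=\iint|w-w'|^{-\beta}\nu(dw)\nu(dw')$. We use the energy criterion \cite[Chapter 8]{Mat95}: if $\nu$ is a probability measure with $\mathcal I_\beta(\nu)<\infty$, then its support has Hausdorff dimension at least $\beta$.

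\begin{proof}[Proof of Theorem~\ref{t.main}]
Fix $k$, $\rho\in(0,\frac12]$ and $0<\beta<d+1-k$. Choose $\kappa\in(0,1)$ with $\beta+5\kappa<d+1-k$. Let $f_T$ be the field of Theorem~\ref{t.gap} with $J=T$, and set $\nu_T(dw)=f_T(w)dw$. By (i) and (ii),
\[
\EE\,\nu_T(W)\geq\tfrac12,\qquad\EE[\nu_T(W)^2]\leq C,\qquad\EE\,\mathcal I_\beta(\nu_T)\leq C.
\]
The Paley--Zygmund and Markov inequalities give constants $c,C'>0$, independent of $T$, such that
\[
\PP\big[\nu_T(W)\geq\tfrac14,\ \mathcal I_\beta(\nu_T)\leq C'\big]\geq c.
\]
Let $\Omega_*$ be the event that this happens for infinitely many $T$. Then $\PP[\Omega_*]\geq c$.

On $\Omega_*$, the probability measures $\nu_T/\nu_T(W)$ have energy at most $16C'$ along a sequence of times, and a subsequence converges weakly to some $\nu$. The energy is lower semicontinuous, so $\dim_{\mathrm H}(\operatorname{supp}\nu)\geq\beta$.

Let $w\in\operatorname{supp}\nu$. Along the subsequence, there are $w_T\to w$ with $f_T(w_T)>0$. Let $\lambda_T^i$ and $y_{i,T}$ be given by (iii). After passing to a further subsequence, the $k$ points $\lambda_T^i$ converge to a common limit $\lambda\in\Sigma$. By \eqref{e.hole}, $y_{i,T}/T\to\theta(\lambda,w)$ for each $i$. Lemma~\ref{l.limit} produces global solutions $h_1,\dots,h_k$ with this slope. The sources do not depend on $T$, so \eqref{e.gap} gives
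\[
h_i(a_i)\geq h_i(a_j)+\delta,\qquad i\neq j.
\]
By Lemma~\ref{l.indep}, $\theta(\lambda,w)\in\Theta_k$. Thus the projection of $\Theta_k\cap\{|\theta|\leq2\rho\}$ onto $E$ contains $\operatorname{supp}\nu$. Projections do not increase dimension, so almost surely on $\Omega_*$,
\begin{equation}\label{e.local}
\dim_{\mathrm H}\big(\Theta_k\cap\{|\theta|\leq2\rho\}\big)\geq\beta.
\end{equation}

Shifting the layer index does not change $\Theta_k$. This shift is ergodic, since the environment is built from an i.i.d.\ sequence (see Appendix~\ref{s.app}). Almost surely some shift of the environment belongs to $\Omega_*$, and so \eqref{e.local} holds almost surely.

Finally, fix $\theta_0\in\R^d$ and translate each $V_n$ by $n\theta_0$, carrying the weights along. This preserves the law of the environment. Expanding the square in \eqref{e.hj} shows that
\[
\tilde h(x+n\theta_0)=h(x)+\theta_0\cdot x+\frac n2|\theta_0|^2,\qquad x\in V_n,
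\]
maps global solutions with slope $\theta$ bijectively to global solutions with slope $\theta+\theta_0$ in the new environment. It also preserves independence. Hence \eqref{e.local} holds almost surely for the ball centered at $\theta_0$. It remains to intersect these events over all $k$ and all rational $\theta_0$, $\rho$ and $\beta$.
\end{proof}

\subsection{Absence of a continuous Busemann process}

\begin{proof}[Proof of Theorem~\ref{t.disc}]
Apply Theorem~\ref{t.gap} with $k=2$, $\rho=\frac12$ and $\kappa=\frac1{10}$, and take $x=Re_1$, $x'=Re_2$. Since $5\kappa<d-1$, the variable $Y=\int_Wf(w)dw$ satisfies $\EE Y\geq\frac12$ and $\EE Y^2\leq C$, uniformly in $J$ and $T$.

Suppose that a continuous limit $B$ exists. Let $\Omega_J$ be the event that $|B_\theta-B_{\theta'}|<\delta$ for all $\theta,\theta'$ in the closed unit ball with $|\theta-\theta'|\leq2/J$. Then $\PP[\Omega_J]\to1$. By the Cauchy--Schwarz inequality, we can fix $J$ so that $\EE[Y\one_{\Omega_J^c}]\leq\frac14$ for all $T$.

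If $f(w)>0$, then (iii) gives $\lambda^1,\lambda^2\in\Sigma_J$ within distance $2/J$ such that
\[
B_{\theta(\lambda^1,w)}(x,x';T)\geq\delta,\qquad B_{\theta(\lambda^2,w)}(x,x';T)\leq-\delta.
\]
On $\Omega_J$, at least one of these two values differs from its limit by $\delta/2$ or more. Using $f\leq CJ^\kappa$, we obtain
\[
\EE[Y\one_{\Omega_J}]\leq CJ^\kappa\sum_{\lambda\in\Sigma_J}\int_W\PP\Big[\big|B_{\theta(\lambda,w)}(x,x';T)-B_{\theta(\lambda,w)}\big|\geq\frac\delta2\Big]dw.
\]
With $J$ fixed, the right side tends to zero as $T\to\infty$, by dominated convergence. This contradicts $\EE Y\geq\frac12$.
\end{proof}

\appendix

\section{Straightness of geodesics}\label{s.app}

We prove Lemma~\ref{l.straight} by the method of \cite{New95}. As in \cite{BCK14,Bak16}, Galilean invariance supplies the curvature that the method requires. The \emph{chord} of a path is the linear interpolation between its endpoints, and distances to the chord are measured within each layer.

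\subsection{Concentration}

\begin{lemma}\label{l.conc}
There are deterministic numbers $c_{N,n}$ such that almost surely the following holds for all large $N$.
\begin{enumerate}
\item[(a)] $|[z]_n-z|\leq N^{1/50}$ for $|n|\leq N$ and $|z|\leq2N^3$.
\item[(b)] Let $-N\leq i<j\leq N$, $x\in V_i$ and $y\in V_j$, with $|x|,|y|\leq N^3$. Then geodesics from $x$ to $y$ exist and stay within $N^{3/2}$ of their chord, and
\begin{equation}\label{e.conc}
\Big|L(x,y)+\frac{|y-x|^2}{2(j-i)}-c_{N,j-i}\Big|\leq N^{3/5}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Number the sites of each layer by their distance from the origin. Let $F_{n,r}$ be the weight of the $r$th site of $V_n$, and $\xi_{n,r,s}$ the weight of the segment from this site to the $s$th site of $V_{n+1}$. The \emph{blocks} $(V_n,F_{n,\cdot},\xi_{n,\cdot,\cdot})$, $n\in\Z$, are i.i.d. Put $a=1/200$, and call a block \emph{regular} if
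\begin{gather*}
\#\{x\in V_n:|x|\leq t\}\leq(N+t)^{d+1},\qquad|[z]_n-z|\leq(N+|z|)^a,\\
|F_{n,r}|+|\xi_{n,r,s}|\leq(N+r+s)^{a/(d+1)}
\end{gather*}
for all $t\geq0$, $z\in\R^d$ and $r,s\geq1$. By Poisson tail bounds and the moment assumption, a block fails to be regular with probability $O(N^{-p})$ for every $p$. So almost surely, for large $N$, all blocks with $|n|\leq N$ are regular. This gives (a). Between regular blocks, we also have
\begin{equation}\label{e.weights}
|F(u)|+|\xi(u,v)|\leq C(N+|u|+|v|)^a.
\end{equation}

For arbitrary $x,y\in\R^d$, define $L^\circ_{i,j}(x,y)$ like $L$, using paths from $x$ at layer $i$ to $y$ at layer $j$ whose intermediate points are sites, and omitting the weights that involve an endpoint. Suppose that $|x|,|y|\leq N^3$, $j-i\leq2N$, and the blocks involved are regular. If a path reaches maximal distance $t$ from its chord, then its kinetic energy exceeds $|y-x|^2/(2(j-i))$ by at least $t^2/(4N)$, while its weights sum to at most $CN(N^3+t)^a$. For the path through the sites nearest to the chord, the excess energy and the sum of the weights are both $O(N^{1+6a})$. For large $N$, this path is better than every path with $t>N^{3/2}$, and only finitely many other paths remain. This proves existence and confinement of the maximizers, for both $L$ and $L^\circ$. It follows that $|L-L^\circ|\leq CN^{3a}$ when $x,y$ are sites, and that $L^\circ_{i,j}$ is $CN^3$-Lipschitz on $\{|x|,|y|\leq N^3\}$.

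Next let $Y_n=L^\circ_{0,n}(0,0)$ with $n\leq2N$, and suppose that one regular block, say that of layer $m$, is replaced by another. Take an optimal path $\gamma$, and move $\gamma_m$ to the new site nearest to the midpoint $\bar z$ of $\gamma_{m-1}$ and $\gamma_{m+1}$. Because
\[
\tfrac12|z-\gamma_{m-1}|^2+\tfrac12|\gamma_{m+1}-z|^2=\tfrac14|\gamma_{m+1}-\gamma_{m-1}|^2+|z-\bar z|^2,
\]
the kinetic energy increases by at most $CN^{6a}$. At most three weights change, and they obey \eqref{e.weights}. By symmetry, $Y_n$ changes by at most $CN^{6a}$.

The blocks remain independent when conditioned to be regular. McDiarmid's inequality \cite{McD89} states that a function of at most $n$ independent variables, each of which can change it by at most $b$, deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/(nb^2))$. Let $c_{N,n}$ be the conditional mean of $Y_n$. Then for every $p$,
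\[
\PP\big[|Y_n-c_{N,n}|>N^{0.55}\big]\leq2e^{-cN^{0.04}}+O(N^{-p}).
\]
By translation and Galilean invariance, $L^\circ_{i,j}(x,y)+|y-x|^2/(2(j-i))$ has the law of $Y_{j-i}$ for fixed $x,y$. Take a union bound over $i,j$ and over $x,y$ in an $N^{-3}$-net of the ball of radius $N^3$. The Borel--Cantelli lemma, the Lipschitz bound and the bound on $|L-L^\circ|$ now give \eqref{e.conc}.
\end{proof}

\begin{lemma}\label{l.chord}
Almost surely, for all large $N$, every geodesic from $x\in V_i$ to $y\in V_j$, with $-N\leq i<j\leq N$ and $|x|,|y|\leq N^2$, stays within $3N^{4/5}$ of its chord.
\end{lemma}

\begin{proof}
Let $i<n<j$. Let $z$ and $\bar z$ be the positions of the geodesic and of the chord in layer $n$, and put $z'=[\bar z]_n$. By Lemma~\ref{l.conc}, $|z|,|z'|\leq N^3$. Apply \eqref{e.conc} to the four terms of
\[
L(x,z)+L(z,y)\geq L(x,z')+L(z',y).
\]
The centering constants cancel, and we are left with
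\[
\frac{j-i}{2(n-i)(j-n)}\big(|z-\bar z|^2-|z'-\bar z|^2\big)\leq4N^{3/5}.
\]
The prefactor is at least $1/N$, so $|z-\bar z|^2\leq N^{1/25}+4N^{8/5}\leq9N^{8/5}$.
\end{proof}

\subsection{Proof of Lemma~\ref{l.straight}}

Choose $N_*\geq10^{10}$ such that Lemmas~\ref{l.conc} and~\ref{l.chord} hold for all $N\geq N_*$. The existence of geodesics and \eqref{e.hole} follow from Lemma~\ref{l.conc}.

Let $\gamma$ be a geodesic from $x$ to $y$, and set $u_n=(\gamma_n-x)/(n-m)$ for $n>m$. The assumptions give $|u_T-y/T|\leq6R/T$, so $|u_T|\leq3$. Suppose that $2R\leq n<n'\leq\min(2n,T)$ and $|u_{n'}|\leq4$. Then Lemma~\ref{l.chord}, with $N=n'$, applies to the part of $\gamma$ between layers $m$ and $n'$. It gives
\[
|u_n-u_{n'}|\leq\frac{3(2n)^{4/5}}{n-m}\leq12n^{-1/5}.
\]
Use this along the sequence $n,2n,4n,\dots$, capped at $T$, starting from the last term. The errors sum to at most $100n^{-1/5}\leq1$, so the condition $|u_{n'}|\leq4$ holds at every step. Therefore
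\begin{equation}\label{e.velocity}
\Big|u_n-\frac yT\Big|\leq100n^{-1/5}+\frac{6R}T,\qquad2R\leq n\leq T.
\end{equation}
This proves \eqref{e.straight} for $n\geq2R$. For $m\leq n<2R$, Lemma~\ref{l.chord} with $N=2R$ shows that $|\gamma_n|$ is at most an absolute constant times $R$, which suffices.

Finally, take $n=\lceil R^{5/4}\rceil$ and $z=\gamma_n$. By \eqref{e.conc} with $N=n$,
\[
L(x,y)-L(x',y)\leq L(x,z)-L(x',z)\leq u_n\cdot(x-x')+\frac{|x-x'|^2}{2(n-m)}+2n^{3/5}.
\]
By \eqref{e.velocity} and $T\geq R^2$, the right side is at most $\frac yT\cdot(x-x')+C_0R^{3/4}$. Exchanging $x$ and $x'$ gives \eqref{e.incr}.\qed

\end{document}
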